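\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\title{B\"acklund--Darboux transformations between arbitrary planes of the
Segal--Wilson Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\maketitle

\begin{tabular}[h]{lcl}
2020 MSC &:& 37K10, 37K35, 35Q53, 41A25, 41A46\\
Keywords &:& KP hierarchy, B\"acklund--Darboux transformation,\\
&& Grassmann manifold, Wronskian, rate of approximation
\end{tabular}

\begin{abstract}
Helminck and van de Leur determined the B\"acklund--Darboux transformation
that links the KP solutions of two Segal--Wilson planes whose intersection
has finite codimension in both. Here the hypothesis on the intersection is
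removed. For any two planes we write the transformation in closed form, as
an explicit $n$-fold Wronskian transformation followed by a Fredholm factor
that tends to $1$. Hence every Segal--Wilson solution is a limit of Wronskian
transforms of every other one, and adjoint transformations are not needed.
On the group of flows $\Gamma_+(N)$ the error after $n$ steps is $o(N^{-n})$.

Next we prove that this rate is optimal. For every initial plane and almost
every target, no chain of $n$ elementary transformations, adjoint ones
included, has an error below $N^{-n-o(n)}$. For the KP equation itself the
least number of steps that gives accuracy $\varepsilon$ has the exact order
$\log(1/\varepsilon)/\log\log(1/\varepsilon)$. We also find the largest
weight through which $n$ steps can match a generic tau-function. It equals
$n+\lfloor(1+\sqrt{8n+1})/2\rfloor$, whatever the initial plane.
\end{abstract}

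\section{Introduction to the KP Hierarchy and its Transformations}

Put $t=(t_1,t_2,\ldots)$, $x=t_1$, $\partial_n=\partial/\partial t_n$ and
$\partial=\partial_1$. A pseudodifferential operator
$L=\partial+u\partial^{-1}+\cdots$ solves the KP hierarchy when
\[
\partial_n(L)=[(L^n)_+,L]\quad\mbox{for all }n\ge1,
\]
where the subscript $+$ selects the differential operator part. The
coefficient $u$ then obeys the KP equation
\begin{equation}
\label{KP}
\tfrac34\,\partial_2^2u=\partial\left(\partial_3u-3u\,\partial u
-\tfrac14\,\partial^3u\right).
\end{equation}
Let $\gamma=\exp(\sum t_kz^k)$. One has $L=P\partial P^{-1}$, where the
operator $P=1+O(\partial^{-1})$, the {\it wavefunction} $\psi$ and the
{\it tau-function} $\tau$ are related by
\begin{equation}
\label{sato}
\psi=P\gamma=\frac{\tau(t_1-z^{-1},t_2-\frac12z^{-2},\ldots)}{\tau(t)}\,\gamma,
\qquad u=\partial^2\log\tau.
\end{equation}
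The adjoint wavefunction is $\psi^*=(P^*)^{-1}\gamma^{-1}$.

An {\it eigenfunction} is a solution $q$ of the equations
$\partial_nq=(L^n)_+q$. Conjugating $L$ by $q\partial q^{-1}$ gives a new
solution, with tau-function $q\tau$. We call this a {\it forward} elementary
B\"acklund--Darboux transformation, or a forward step. The inverse of a
forward step is an {\it adjoint} step. See \cite{Oe} and \cite{BHY} for both
kinds.

Each plane $W$ of the Segal--Wilson Grassmannian \cite{SW} yields such data
$L_W$, $P_W$, $\psi_W$, $\tau_W$ and $u_W$. Suppose that $V\cap W$ has finite
codimension in $V$ and in $W$. The main theorem of Helminck and van de Leur
\cite{HL} says that
\[
BD(V,W)=P_VP_W^{-1}
\]
is then a finite product of elementary transformations, and it expresses
this operator and $\tau_V/\tau_W$ by finite determinants. Finite products
reach no other pairs of planes, see \cite[Appendix B]{BTT} for the formal
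setting. Recent determinant formulas for finite chains can be found in
\cite{N} and \cite{Z}. Limits of Wronskians have been studied when the
initial solution is $L=\partial$. This is the stable limit of Itzykson and
Zuber \cite{IZ} and Dickey \cite{D}. Cafasso \cite{C} proved its convergence
for Gelfand--Dickey solutions, by means of block Toeplitz determinants.

In what follows both planes are arbitrary. Theorem \ref{main} gives
$BD(V,W)$ and $\tau_V/\tau_W$ in closed form, and approximates them by $n$
forward steps. Theorems \ref{contact} and \ref{rate} determine how well
$V$ can be approximated by any chain of $n$ steps. We know of no earlier
lower bounds of this kind, even for the initial solution $L=\partial$.

\section{Coordinates on the Segal--Wilson Grassmannian}

Let $H=L^2(S^1)$, with elements $f=\sum f_jz^j$. Let $H_+$ and $H_-$ be the
closed spans of the powers $z^j$ with $j\ge0$ and $j<0$, and let $p_\pm$ be
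the projections onto them. A closed subspace $W$ belongs to $Gr(H)$ if
$p_+|_W$ is Fredholm and $p_-|_W$ is Hilbert--Schmidt. The component of
index zero is $Gr^{(0)}(H)$, and the others are
$Gr^{(\ell)}(H)=z^\ell Gr^{(0)}(H)$. One puts $\tau_{z^\ell W}=\tau_W$ and
$P_{z^\ell W}=P_W\partial^\ell$. For $N>1$ the group $\Gamma_+(N)$ consists
of the $\gamma$ with
\[
\|t\|_N=\sum_k|t_k|N^k<\infty.
\]
We write $\|\cdot\|_1$ for the trace norm and $\|\cdot\|_2$ for the
Hilbert--Schmidt norm of an operator.

The {\it big cell} consists of the graphs $W_A=(1+A)H_+$ of the
Hilbert--Schmidt operators $A:H_+\to H_-$. Its coordinates are defined by
\[
Az^j=\sum_{i\ge0}A_{ij}z^{-1-i},\qquad j\ge0.
\]
The following facts are in \cite[Sections 3, 5 and 8]{SW}.
\begin{enumerate}
\item[(i)] The tau-function of $W_A$ is
\begin{equation}
\label{tau}
\tau_{W_A}(t)=\det(1+S(t)A),\qquad S(t)=\gamma\,p_+\gamma^{-1}:H_-\to H_+.
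\end{equation}
Where it does not vanish, $\psi_{W_A}$ is the element of $W_A$ with
$p_+(\gamma^{-1}\psi_{W_A})=1$.
\item[(ii)] A plane $W\in Gr^{(0)}(H)$ lies in the big cell if and only if
$\tau_W(0)\ne0$. No tau-function vanishes identically on a line parallel to
the $x$-axis.
\item[(iii)] Let $\rho=1+O(z^{-1})$ be holomorphic and without zeros on
$|z|\ge1$. Then $\tau_{\rho W}/\tau_W$ is the exponential of a linear
function of $t$, so that $L_{\rho W}=L_W$.
\end{enumerate}
By (ii), a translation of $x$ moves any two planes of $Gr^{(0)}(H)$ into the
big cell. Moreover $BD(z^aV,z^bW)=BD(V,W)L_W^{a-b}$. So no generality is
lost if the two planes to be compared are taken in the big cell.

We use the bilinear form $Res(fg)=\sum f_jg_{-1-j}$ on $H$. The annihilator
of $z^\ell W_A$ for this form is $z^{-\ell}W_{-A^T}$, where $A^T$ has the
transposed matrix. The function $\psi^*_W$ takes its values in the
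annihilator of $W$, see \cite[Section 2]{HL}.

Write $\gamma^{-1}=\sum\beta_kz^k$. Then
$p_+(\gamma^{-1}z^{-1-i})=\sum_{l\ge0}\beta_{i+l+1}z^l$. Cauchy's inequality
gives $|\beta_k|\le e^{\|t\|_N}N^{-k}$, and $|\gamma|\le e^{\|t\|_N}$ on
$S^1$. Since $\sum_{l\ge1}lN^{-2l}=N^2/(N^2-1)^2$, we obtain
\begin{equation}
\label{Sest}
\|S(t)z^{-n}\|_2\le\frac{N}{N^2-1}\,e^{2\|t\|_N}N^{-n},\qquad n\ge0.
\end{equation}
The same expansion shows that the matrix defined by
$Sz^{-1-i}=\sum_jS_{ji}z^j$ has the generating function
\begin{equation}
\label{Sgen}
\sum_{i,j\ge0}S_{ji}z^jw^i=\frac{1-\gamma(z)/\gamma(w)}{z-w}.
\end{equation}

Give $t_k$ the {\it weight} $k$ and $A_{ij}$ the weight $i+j+1$. The
coordinates of weight at most $k$ form a vector $A^{[k]}$ of length
\[
T(k)=\tfrac12k(k+1).
\]
For a list $\mu=(\mu_1,\ldots,\mu_l)$ of positive integers we put
\[
|\mu|=\sum\mu_i,\qquad
\partial^\mu=\partial_{\mu_1}\cdots\partial_{\mu_l},\qquad
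\pi_\mu=\prod_i(z^{\mu_i}-w^{\mu_i}).
\]

\begin{lemma}
\label{taylor}
(a) For nonempty $\mu$, the derivative $\partial^\mu\log\tau_{W_A}(0)$ is a
polynomial in the $A_{ij}$, homogeneous of weight $|\mu|$. In its linear
part, the coefficient of $A_{ij}$ is that of $z^jw^i$ in $-\pi_\mu/(z-w)$.
Its other terms contain only coordinates of weight below $|\mu|$.

\noindent
(b) Fix $d\ge2$. There are $d-1$ lists of the form $(a,b)$ or $(1,a,b)$ with
$a\le b$ and $|\mu|=d$, and their polynomials $\pi_\mu$ are linearly
independent.

\noindent
(c) For each $d\ge0$, the $\pi_\mu$ with $|\mu|=d$ and all $\mu_i\le2$ are
linearly independent.
\end{lemma}
{\bf Proof.} By (\ref{Sgen}) we have $S(0)=0$, and $\partial^\mu S(0)$ has
the generating function $-\pi_\mu/(z-w)$. Hence $S_{ji}$ is homogeneous of
weight $i+j+1$. Part (a) now follows from
\begin{equation}
\label{logtau}
\log\tau_{W_A}=\sum_{l\ge1}\frac{(-1)^{l-1}}{l}\,{\rm Tr}\,(SA)^l .
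\end{equation}
The $\lfloor d/2\rfloor$ polynomials $\pi_{(a,b)}$ are symmetric in $z$ and
$w$. They are independent, since $z^aw^b$ occurs in only one of them. The
$\lfloor(d-1)/2\rfloor$ polynomials $\pi_{(1,a,b)}=(z-w)\pi_{(a,b)}$ are
antisymmetric, and independent for the same reason. This proves (b). The
polynomials in (c) are $(z-w)^{d-b}(z+w)^b$, and these vanish to different
orders at $z=-w$.\hfill$\square$

\section{Finite Chains of Elementary B\"acklund--Darboux Transformations}

On the Grassmannian a forward step replaces a plane by a closed subspace of
codimension one, and an adjoint step enlarges it by one dimension
\cite[Section 5]{HL}. We need the following case of the main theorem of
\cite{HL}. For $n$ functions we write
${\cal W}(q_0,\ldots,q_{n-1})=\det(\partial^lq_j)_{0\le j,l<n}$.

\begin{proposition}[{\cite[Section 7]{HL}}]
\label{crum}
Let $\varphi_0,\ldots,\varphi_{n-1}$ be continuous linear functionals on $H$
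that are independent on $W$, and let $U$ be their common kernel in $W$. Then
the $q_j=\varphi_j(\psi_W)$ are eigenfunctions of $L_W$, and $\tau_U$ is a
nonzero constant multiple of ${\cal W}(q_0,\ldots,q_{n-1})\tau_W$. The
operator $BD(U,W)$ is the monic differential operator of order $n$ that
annihilates the $q_j$. It is a product of $n$ forward steps.
\end{proposition}

For a plane $U$ put
\[
m=\dim W/(U\cap W),\qquad m'=\dim U/(U\cap W),
\]
and let ${\cal D}_n(W)$ be the set of all $U\in Gr(H)$ with $m+m'\le n$. One
step changes $m+m'$ by one. Hence ${\cal D}_n(W)$ is the set of planes that
can be reached from $W$ in at most $n$ steps, of either kind and in any
order. One may also insert the trivial transformations $W\mapsto z^\ell\rho W$
anywhere in a chain. These preserve inclusions and do not change the Lax
operator, so they produce no further solutions.

From now on $W=W_B$. This plane is the kernel of $p_--Bp_+$. For a
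Hilbert--Schmidt operator $C:H_+\to H_-$ and $\ell\ge0$ we define
\[
G_\ell(C)=(p_--Bp_+)z^\ell(1+C):H_+\to H_-.
\]
The rank of this operator is the codimension of $z^\ell W_C\cap W$ in
$z^\ell W_C$. Its matrix is
\begin{equation}
\label{G}
G_\ell(C)_{ij}=C_{\ell+i,j}-B_{i,\ell+j}
-\sum_{l=0}^{\ell-1}B_{i,\ell-1-l}\,C_{lj}.
\end{equation}
Thus $C$ is determined by $G_\ell(C)$ together with its own first $\ell$
rows. This allows us to count the parameters in ${\cal D}_n(W)$.

\begin{lemma}
\label{param}
Let $1\le n<k$ and $\nu=T(k)-T(k-n)$. There are at most $(n+1)^2$ polynomial
maps $\Phi:\mathbb{C}^\nu\to\mathbb{C}^{T(k)}$, of degree at most $2$, with
the following property. If $U=z^\ell W_C$ belongs to ${\cal D}_n(W)$ for some
$\ell\in\mathbb{Z}$, then $C^{[k]}$ lies in the closure of the image of one
of the $\Phi$.
\end{lemma}
{\bf Proof.} We construct one map for each pair $(m,m')$ with $m+m'\le n$.
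Comparison of indices gives $\ell=m-m'$.

Suppose first that $\ell\ge0$, and put $h=k-\ell$. The upper left $h\times h$
block of $G_\ell(C)$ has rank at most $m'$. Matrices whose first $m'$ leading
principal minors are nonzero are dense among those of rank at most $m'$. By
Gaussian elimination the block is therefore a limit of products $XY$. Here
$X$ is a lower triangular $h\times m'$ matrix with ones on the diagonal, and
$Y$ is an upper triangular $m'\times h$ matrix. The entries $(XY)_{ij}$ with
$i+j<h$ involve only
\[
X_{il}\quad(l<i,\ i+l<h)\qquad\mbox{and}\qquad Y_{lj}\quad(l\le j,\ l+j<h),
\]
with $l<m'$. These are $T(h)-T(h-2m')$ parameters. Add to them the
$T(k)-T(h)$ coordinates of weight at most $k$ in the first $\ell$ rows of
$C$. Replace $G_\ell(C)_{ij}$ by $(XY)_{ij}$ in (\ref{G}), for $i+j<h$, and
solve for $C_{\ell+i,j}$. This defines a map $\Phi$ of degree at most $2$,
and $C^{[k]}$ is in the closure of its image. The number of parameters is
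$T(k)-T(k-m-m')\le\nu$, and we add dummy parameters if necessary.

If $\ell<0$, pass to annihilators. This interchanges $m$ and $m'$ and
replaces $(\ell,B,C)$ by $(-\ell,-B^T,-C^T)$. As transposition preserves
weights, the first case applies.\hfill$\square$

\section{B\"acklund--Darboux Transformations between Arbitrary Planes}

Now let $V=W_A$ be a second plane, on which no condition is imposed. The
idea is to keep the first $n$ of the equations that define $V$, and to
replace the others by the equations of $z^{-n}W$. Accordingly we put
\begin{equation}
\label{An}
G_n=G_n(A),\qquad A_n=A-z^{-n}G_n,\qquad V_n=W_{A_n}.
\end{equation}
The operators $A_n$ and $A$ have the same first $n$ rows. So (\ref{G}) gives
$G_n(A_n)=0$, which means that $z^nV_n\subset W$. The projection $p_+$ maps
$W$ isomorphically onto $H_+$. It maps $z^nV_n$ onto the common kernel in
$H_+$ of the independent functionals
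\[
\varphi_j(f)=f_j-\sum_{l\ge0}A_{n-1-j,l}\,f_{n+l},\qquad0\le j<n.
\]
Hence Proposition \ref{crum} applies to $U=z^nV_n$. If
$\psi_W=\sum_l\psi_l(t)z^l$ is the Fourier series of the wavefunction, then
the eigenfunctions are
\begin{equation}
\label{q}
q^{(n)}_j=\psi_j-\sum_{l\ge0}A_{n-1-j,l}\,\psi_{n+l},\qquad0\le j<n.
\end{equation}
Denote their Wronskian by ${\cal W}_n$, and the monic operator of order $n$
that annihilates them by $D_n$. At $t=0$ the function $\partial^l\psi_W$
equals $z^l$ plus lower powers of $z$. The Wronskian matrix is therefore
unitriangular there, and ${\cal W}_n(0)=1$. This fixes the constant in
Proposition \ref{crum}, and we get
\begin{equation}
\label{Vn}
\tau_{V_n}={\cal W}_n\tau_W,\qquad BD(V_n,W)=D_nL_W^{-n},\qquad
L_{V_n}=D_nL_WD_n^{-1}.
\end{equation}

It remains to pass from $V_n$ to $V$. This is an ordinary dressing, in the
sense of Zakharov and Shabat \cite{ZS}. Where $\tau_{V_n}\ne0$ we have
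\begin{equation}
\label{fact}
1+SA=(1+SA_n)(1+\Omega_nG_n),\qquad\Omega_n=(1+SA_n)^{-1}Sz^{-n},
\end{equation}
and so $\tau_V=\tau_{V_n}\det(1+\Omega_nG_n)$. To find the operator, put
$f=p_+\psi_V$ and $g=p_+\psi^*_{V_n}$. Fact (i) says that $(1+SA)f=\gamma$,
and likewise $(1+SA_n)p_+\psi_{V_n}=\gamma$. Hence
\begin{equation}
\label{fg}
f=(1+\Omega_nG_n)^{-1}p_+\psi_{V_n},\qquad g=p_+\psi^*_{V_n}.
\end{equation}
By \cite[Theorem 1.1]{HL},
\[
P_VP_{V_n}^{-1}=1+\sum_{l\ge0}(-1)^l
Res(\psi_V\,\partial^l\psi^*_{V_n})\,\partial^{-l-1}.
\]
Since $\psi_V=f+Af$ and $\psi^*_{V_n}=g-A_n^Tg$, the residue equals
\[
\sum_{i,j}(A-A_n)_{ij}\,f_j\,\partial^l(g_i)
=\sum_{i,j}(G_n)_{ij}\,f_j\,\partial^l(g_{n+i}).
\]
This series converges absolutely, because $G_n$ is Hilbert--Schmidt. We
conclude that $BD(V,V_n)=1+\sum_{i,j}(G_n)_{ij}f_j\partial^{-1}g_{n+i}$.

Next we show that this second factor becomes small. First of all,
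\begin{equation}
\label{Gto0}
\|A-A_n\|_2=\|G_n\|_2\to0.
\end{equation}
Indeed, the first two terms of (\ref{G}) are tails of the square summable
matrices $A$ and $B$. Split the third term at $l=n/2$. One half is a product
of a block of $B$ with a tail of the rows of $A$. The other half is a product
of a tail of the columns of $B$ with a block of $A$. Both tend to zero in
Hilbert--Schmidt norm.

For trace class operators one has \cite[Theorem 3.4]{S}
\begin{equation}
\label{det}
|\det(1+X)-\det(1+Y)|\le\|X-Y\|_1\exp(1+\|X\|_1+\|Y\|_1).
\end{equation}
Together with (\ref{tau}) and (\ref{Vn}) this yields
\begin{equation}
\label{err}
|\tau_V-{\cal W}_n\tau_W|\le\|Sz^{-n}\|_2\|G_n\|_2
\exp\bigl(1+\|S\|_2(\|A\|_2+\|A_n\|_2)\bigr).
\end{equation}
If $\|t\|_N$ stays bounded, the right-hand side is $o(N^{-n})$, by
(\ref{Sest}) and (\ref{Gto0}). Suppose instead that $t_k=0$ for $k>d$ and that
$t_1,\ldots,t_d$ stay bounded. We then estimate $\|S\|_2$ with $N=2$, and
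$\|Sz^{-n}\|_2$ with $N=n^{1/d}$. For the latter choice $\|t\|_N=O(n)$, so the
right-hand side of (\ref{err}) is at most $K^nn^{-n/d}$, with $K$ independent
of $n$.

Cauchy's inequalities, applied on a larger bounded set, give the same rates
for each derivative of $\tau_V-\tau_{V_n}$. By (\ref{sato}), the coefficients
of $P$, $P^{-1}$ and $L$ are polynomials in $1/\tau$ and the derivatives of
$\tau$. So the rates carry over to these coefficients, and the following
theorem is proved.

\begin{theorem}
\label{main}
Let $V=W_A$ and $W=W_B$ be any two planes in the big cell. Let ${\cal W}_n$ and
$D_n$ be the Wronskian and the differential operator of the $n$ eigenfunctions
(\ref{q}) of $L_W$.

\noindent
(a) For every $n\ge0$, away from the zeros of $\tau_V$, $\tau_W$ and
${\cal W}_n$,
\[
\begin{aligned}
\tau_V&=\det(1+\Omega_nG_n)\,{\cal W}_n\,\tau_W,\\
BD(V,W)&=\Bigl(1+\sum_{i,j\ge0}(G_n)_{ij}\,f_j\,\partial^{-1}g_{n+i}\Bigr)
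D_nL_W^{-n},
\end{aligned}
\]
with $G_n$, $\Omega_n$, $f$ and $g$ as in (\ref{An}), (\ref{fact}) and
(\ref{fg}).

\noindent
(b) One has $\tau_V=\lim{\cal W}_n\tau_W$. On each bounded set in
$\Gamma_+(N)$ the error is uniformly $o(N^{-n})$. On each bounded set in the
space of the first $d$ times it is at most $K^nn^{-n/d}$, for some constant
$K$.

\noindent
(c) On such a set, if $|\tau_V|$ is bounded away from zero, then
\[
L_V=\lim_{n\to\infty}D_nL_WD_n^{-1}.
\]
If $|\tau_W|$ is also bounded away from zero, then
$BD(V,W)=\lim D_nL_W^{-n}$. Each coefficient converges uniformly, at the rate
in (b).
\end{theorem}

The operator $G_n$ has finite rank exactly when $z^nV\cap W$ has finite
codimension in both $z^nV$ and $W$. The determinant in (a) is then a finite
one, and we are in the situation of \cite{HL}. For $W=H_+$ the ${\cal W}_n$
are the Wronskians of \cite{IZ}, \cite{D} and \cite{C}. If in addition
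$V=\rho H_+$, then ${\cal W}_n$ is the Toeplitz determinant with symbol
$\gamma/\rho$. In that case (b) is a form of the strong Szeg\H{o} theorem, and
(a) is an identity of the type found by Geronimo and Case \cite{GC} and by
Borodin and Okounkov \cite{BO}.

\section{The Order of Contact}

We now ask whether some other chain of $n$ steps comes closer to $V$. In this
section closeness is measured by Taylor coefficients. A plane $U$ with
$\tau_U(0)\ne0$ is said to {\it agree with $V$ through weight $k$} if
\[
\partial^\mu\log\tau_U(0)=\partial^\mu\log\tau_V(0)
\]
for all $\mu$ with at least two parts and $|\mu|\le k$. The linear terms of
$\log\tau$ are left out, as they have no effect on $L$. A statement holds for
{\it generic} $V=W_A$ if it holds whenever $A^{[k]}$ lies outside some proper
algebraic subset of $\mathbb{C}^{T(k)}$.

By (\ref{An}), the plane $V_n$ agrees with $V$ through weight $n$. One can gain
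about $\sqrt{2n}$ further weights by first applying a suitable trivial
transformation to $V$, and no chain gains more.

\begin{theorem}
\label{contact}
Let $W$ be any plane in the big cell and let $1\le n<k$.

\noindent
(a) If $(k-n)(k-n-1)\le2n$, then a generic $V$ agrees through weight $k$ with a
plane obtained from $W$ by $n$ forward steps.

\noindent
(b) If $(k-n)(k-n-1)>2n$, then a generic $V$ agrees through weight $k$ with no
plane of ${\cal D}_n(W)$.

\noindent
So the best order of contact with $n$ steps is
$n+\lfloor(1+\sqrt{8n+1})/2\rfloor$.
\end{theorem}
{\bf Proof.} Put $s=k-n$. We begin with (b). Send $A^{[k]}$ to the vector of the
derivatives $\partial^\mu\log\tau_{W_A}(0)$, where $\mu$ runs over the lists of
Lemma \ref{taylor}(b) with $|\mu|\le k$. This is a polynomial map to
$\mathbb{C}^{T(k-1)}$. It is surjective, since by Lemma \ref{taylor} its values
can be prescribed one weight after another. By Lemma \ref{param}, the values
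that come from ${\cal D}_n(W)$ lie in an algebraic set of dimension at most
$T(k)-T(s)$. The hypothesis says that $T(s)>k$, so this dimension is less than
$T(k-1)$. The inverse image of that set is the required proper algebraic
subset.

For (a) we look for $\rho=1+\sum_{l\ge1}\rho_lz^{-l}$ such that the coordinate
matrix $A'$ of $\rho V$ satisfies
\begin{equation}
\label{pade}
G_n(A')_{ij}=0\quad\mbox{for }i+j<s.
\end{equation}
Suppose that $\rho$ has been found, and apply the construction (\ref{An}) to
$\rho V$. The resulting plane has the same coordinates as $\rho V$ through
weight $n+s=k$. By Lemma \ref{taylor}(a) and fact (iii) it agrees with $V$
through weight $k$.

Put $v_j=z^j+Az^j$ and $w_i=z^i-B^Tz^i$. Then
$G_n(A')_{ij}=Res(z^nv_j'w_i)$, where $v'_j=z^j+A'z^j$. The vectors $\rho v_j$
and $v'_j$ are related by a unitriangular matrix. Hence (\ref{pade}) is
equivalent to
\[
Res(z^n\rho\,v_jw_i)=0\quad\mbox{for }i+j<s.
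\]
These are $T(s)$ inhomogeneous linear equations for $\rho_1,\ldots,\rho_k$.
Any values of these unknowns are realized by the exponential of a polynomial
in $z^{-1}$. It thus suffices to show that the matrix
\[
\Lambda_{(i,j),l}=Res(z^{n-l}v_jw_i),\qquad i+j<s,\quad1\le l\le k,
\]
has independent rows for generic $A$.

The entry $\Lambda_{(i,j),l}$ is a polynomial in $A$ and $B$ jointly,
homogeneous of weight $n-l+i+j+1$. So each minor is homogeneous as well, and
its part of top weight in $A$ is its value at $B=0$. We therefore need only one
$A$ for which the rows are independent when $B=0$.

Take $v_0=1$, and $v_j=z^j+z^{-1-a_j}$ for $1\le j<s$. Choose the integers
$a_j\ge0$ so that the intervals
\[
\{n-a_j+i\mid0\le i<s-j\},\qquad1\le j<s,
\]
are disjoint subsets of $\{1,\ldots,n\}$. This is possible, because their
total length is $s(s-1)/2\le n$. Row $(i,0)$ has a single nonzero entry, in
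column $n+i+1$. For $j\ge1$, row $(i,j)$ has a single nonzero entry among the
first $n$ columns, in column $n-a_j+i$. All these columns are different, and so
the rows are independent.\hfill$\square$

\section{The Optimal Rate of Convergence}

A bound on the order of contact does not yet bound the uniform error, for a
Taylor coefficient may be missed by very little. Furthermore the planes in
${\cal D}_n(W)$ form an unbounded family. In this section we deal with both
points. The error is measured on the coefficient $u$ alone, so that the lower
bounds do not depend on any normalization of $\tau$ or $\psi$. For a set
${\cal O}$ of times put
\[
E_n({\cal O})=\inf_{U\in{\cal D}_n(W)}\ \sup_{t\in{\cal O}}|u_U(t)-u_V(t)|.
\]
We consider one set for the hierarchy and one for the equation (\ref{KP}):
\[
\begin{aligned}
{\cal O}_N&=\{t\mid\|t\|_N<r\},\\
{\cal O}_{KP}&=\{t\mid\ |t_1|,|t_2|,|t_3|<r,\ t_k=0\mbox{ for }k>3\}.
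\end{aligned}
\]
The radius $r$ is always such that $|\tau_V|$ is bounded away from zero on the
set. By fact (ii), a zero of $\tau_U$ produces a double pole of $u_U$ on a line
parallel to the $x$-axis. So only those $U$ matter for which $\tau_U$ has no
zeros in ${\cal O}$.

For special $V$ the error can vanish, and we must say which targets are
typical. Fix any Hilbert--Schmidt operator $A^0$ and any $0<\alpha\le1$. Let
$A=A^0+\Xi$, where the $\Xi_{ij}$ are independent random variables, uniformly
distributed on the discs
\[
|\Xi_{ij}|\le\alpha(i+j+1)^{-2}.
\]
Then $\|\Xi\|_2\le2\alpha$. The words {\it almost every $V$} refer to the law of
$V=W_A$, for an arbitrary choice of $A^0$ and $\alpha$. In particular, a
property of almost every $V$ holds on a dense subset of the big cell.

Our tool is the counting method of Warren \cite{W}, in the form given in
\cite[Corollary 2.1]{GJ}. It states that $h$ real polynomials of degree at most
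$d$ in $v\le h$ variables take at most
\begin{equation}
\label{warren}
(8edh/v)^v
\end{equation}
different sign vectors in $\{-1,0,1\}^h$.

\begin{lemma}
\label{prob}
Let $1\le n<k$ and $\nu=T(k)-T(k-n)$. Let ${\cal M}$ be a set of $M\ge\nu$ lists
$\mu$ with $|\mu|\le k-2$, whose polynomials $\pi_\mu$ are linearly independent.
Suppose that $R\ge1$ and that $|\partial^\mu u_V(0)|\le R$ for all
$\mu\in{\cal M}$ and all possible values of $\Xi$. Let $0<\delta\le1$. Then,
outside an event of probability at most
\begin{equation}
\label{bound}
(10^3k^6/\alpha)^{2M}\,R^{2\nu}\,\delta^{2(M-\nu)},
\end{equation}
every $U\in{\cal D}_n(W)$ with $\tau_U(0)\ne0$ satisfies
\[
\max_{\mu\in{\cal M}}|\partial^\mu(u_U-u_V)(0)|\ge\delta.
\]
\end{lemma}
{\bf Proof.} Put $c(A)=(\partial^\mu u_{W_A}(0))_{\mu\in{\cal M}}$. By Lemma
\ref{taylor}(a) this is a polynomial function of $A^{[k]}$, of degree at most
$k$. The independence of the $\pi_\mu$ implies $M\le k^2$. Divide
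$\mathbb{C}^M=\mathbb{R}^{2M}$ into half-open cubes by the hyperplanes on which
one real coordinate is an integer multiple of $\delta$.

We first bound the probability that $c(A)$ lies in a given cube. The components
with $|\mu|=d$ are linear forms in the coordinates of weight $d+2$, plus
polynomials in coordinates of lower weight. These forms are given by the
polynomials $-(z-w)\pi_\mu$. So they are independent and have integer
coefficients. For each $d$ select coordinates of weight $d+2$ that give a
nonzero maximal minor. This selects $M$ coordinates in all, and we condition on
the others.

As a function of the selected coordinates, $c$ is block triangular, with
constant invertible integer blocks on the diagonal. It is therefore a bijection
of $\mathbb{C}^M$ whose real Jacobian is at least $1$. The inverse image of a
cube has volume at most $\delta^{2M}$. Each selected coordinate has density at
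most $k^4/\alpha^2$. Hence the probability of any one cube is at most
\begin{equation}
\label{cube}
(\delta k^2/\alpha)^{2M}.
\end{equation}

Next let $\Phi$ be one of the maps of Lemma \ref{param}. We count the cubes that
contain a point of the image of $c\circ\Phi$ lying in $(-2R,2R)^{2M}$. The cube
of such a point $y$ is determined by the signs of the numbers $y_a-l\delta$,
with $1\le a\le2M$ and $|l|\le3R/\delta$. These are between $2M$ and
$14MR/\delta$ real polynomials of degree at most $2k$ in $2\nu$ real variables.
By (\ref{warren}) the number of such cubes is at most
\begin{equation}
\label{count}
(112\,e\,kMR/\delta)^{2\nu}\le(305\,k^3R/\delta)^{2\nu}.
\end{equation}

Suppose now that the conclusion of the lemma fails for some $U$. Since
$\tau_U(0)\ne0$, we have $U=z^\ell W_C$, and each component of $c(C)-c(A)$ has
modulus less than $\delta$. By Lemma \ref{param} the same holds with $c(C)$
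replaced by a point $y$ in the image of some $c\circ\Phi$. This point lies in
$(-2R,2R)^{2M}$, and $c(A)$ lies in one of the $3^{2M}$ cubes that equal or
touch the cube of $y$. The probability of this is at most $(n+1)^23^{2M}$ times
the product of (\ref{cube}) and (\ref{count}). As $(n+1)^2\le k^{2M}$ and
$\nu\le M$, we arrive at (\ref{bound}).\hfill$\square$

\begin{theorem}
\label{rate}
Let $W$ be any plane in the big cell. For almost every $V$ the following holds
for all $N>1$ and all radii $r$ as above. There is a constant $K$ such that, for
all large $n$,
\begin{equation}
\label{rate1}
N^{-n}\exp\bigl(-K(n^2\log n)^{1/3}\bigr)\le E_n({\cal O}_N)\le N^{-n}
\end{equation}
and
\begin{equation}
\label{rate2}
\exp(-16\,n\log n-Kn)\le E_n({\cal O}_{KP})\le
\exp(-\tfrac13\,n\log n+Kn).
\end{equation}
The upper bounds hold for every $V$, and the forward chains of Theorem
\ref{main} satisfy them.
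\end{theorem}
{\bf Proof.} The upper bounds follow from Theorem \ref{main}(c), since
$z^nV_n\in{\cal D}_n(W)$. In the rest of the proof $K_1,K_2,K_3$ depend only on
$A^0$ and $\alpha$.

For (\ref{rate1}) put
\[
s=\lceil(n^2\log n)^{1/3}\rceil,\qquad k=n+s.
\]
Let ${\cal M}$ consist of the lists of Lemma \ref{taylor}(b) with $|\mu|\le k-2$.
Then $M=T(k-3)$. For large $n$ we have $k\le2n$ and
\[
2M\le4n^2,\qquad M-\nu=T(s)-3k+3\ge s^2/3.
\]
Each $\partial^\mu u_V(0)$ is a derivative of $\log\tau_V$ of order at most five.
By (\ref{logtau}) it is a linear combination of boundedly many traces, with
bounded coefficients. Each trace is that of a product of at most five operators
$\partial^{\mu'}S(0)A$. The generating function of $\partial^{\mu'}S(0)$ is, up
to sign, a geometric sum of at most $k$ monomials multiplied by at most four
binomials. Thus $\|\partial^{\mu'}S(0)\|_2\le16\sqrt k$, and we may take
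$R=K_1k^3$. With $\delta=e^{-60s}$, the bound (\ref{bound}) is at most
\[
(K_2k^9)^{4n^2}e^{-40s^3}\le\exp(37n^2\log n-40n^2\log n)
\]
for large $n$. This is summable. By the Borel--Cantelli lemma, almost every $V$
satisfies the conclusion of Lemma \ref{prob} for all large $n$.

Take such a $V$, and suppose that $|u_U-u_V|\le\varepsilon$ on ${\cal O}_N$. A
list $\mu\in{\cal M}$ has at most three parts. Apply Cauchy's inequality with the
radius $r/(3N^{\mu_i})$ in the direction of $t_{\mu_i}$, for each $i$. This gives
\[
\delta\le\max_{\mu\in{\cal M}}|\partial^\mu(u_U-u_V)(0)|
\le\max(1,3/r)^3N^k\varepsilon,
\]
which is the lower bound in (\ref{rate1}).

For (\ref{rate2}) put $k=8n$. Let ${\cal M}$ consist of the lists with $a$ ones
and $b$ twos, where $a+2b\le k-2$. Lemma \ref{taylor}(c) gives the required
independence, and
\[
M=16n^2,\qquad\nu=\tfrac12(15n^2+n).
\]
By (\ref{Sest}) and the Schwarz lemma, $\|S(t)\|_2\to0$ as $(t_1,t_2)\to0$, the
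other times being zero. So (\ref{det}) provides a bidisc, independent of $\Xi$, on
which $|\tau_V-1|\le\frac12$. On a smaller bidisc $u_V$ is then bounded uniformly
in $\Xi$. Since $a!\,b!\le k^k$, Cauchy's inequality allows the choice
$R=(K_3k)^k$ with $K_3\ge1$. With $\delta=1/R$, the bound (\ref{bound}) becomes
\[
(10^3k^6/\alpha)^{32n^2}R^{-2n^2+2n}.
\]
The first factor is $\exp O(n^2\log n)$ and $R\ge(8n)^{8n}$, so this is summable
too. Hence almost every $V$ satisfies the conclusion of Lemma \ref{prob} for all
large $n$. If $|u_U-u_V|\le\varepsilon$ on ${\cal O}_{KP}$, then Cauchy's
inequality gives
\[
(K_3k)^{-k}\le k^k\max(1,1/r)^k\varepsilon.
\]
As $2k\log k=16n\log n+O(n)$, the lower bound in (\ref{rate2}) follows. Neither of
the two exceptional null sets depends on $N$ or $r$.\hfill$\square$

\medskip
The constants $16$ and $\frac13$ in (\ref{rate2}) are not claimed to be best
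possible. For the KP equation we have determined the order of $\log E_n$, whereas
for the hierarchy (\ref{rate1}) also determines the constant.

\section{Some Applications}

We first read Theorem \ref{rate} as a count of steps. Let $n(\varepsilon)$ be the
least $n$ with $E_n({\cal O})\le\varepsilon$. Since $E_n$ does not increase with
$n$, inverting (\ref{rate1}) and (\ref{rate2}) gives the following.

\begin{corollary}
For every $W$ in the big cell and almost every $V$ one has, as $\varepsilon\to0$,
\[
n(\varepsilon)=(1+o(1))\frac{\log(1/\varepsilon)}{\log N}
\quad\mbox{on }{\cal O}_N,
\]
and
\[
\frac1{16}-o(1)\le
n(\varepsilon)\,\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}
\le3+o(1)\quad\mbox{on }{\cal O}_{KP}.
\]
\end{corollary}
In particular, on $\Gamma_+(N)$ the use of adjoint steps saves nothing to leading
order, and no initial plane is better than another.

The chains of Theorem \ref{main} need not extend one another as $n$ grows. If both
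kinds of steps are admitted, a single convergent chain is easy to find. Let
$C^{(n)}$ have the first $n$ rows of $A$ and the remaining rows of $B$. Two
consecutive operators $C^{(n)}$ differ in one row. So their graphs either coincide
or are linked by one forward and one adjoint step. Moreover
$A-C^{(n)}=z^{-n}Y_n$, where $Y_n:H_+\to H_-$ and $\|Y_n\|_2\to0$. The estimate
(\ref{err}) holds with $Y_n$ and $C^{(n)}$ in place of $G_n$ and $A_n$. Thus, for
any two planes in the big cell, $BD(V,W)$ is a convergent infinite product of
elementary transformations taken in pairs. This product spends $2n$ steps on the
estimate that Theorem \ref{main} achieves with $n$.

With forward steps only, one chain can serve all targets at the same time.

\begin{corollary}
Let $W$ be a plane in the big cell. There is a flag
\[
W=U_0\supset U_1\supset U_2\supset\cdots,\qquad\dim U_n/U_{n+1}=1,
\]
such that every plane of $Gr^{(0)}(H)$ is the limit of a subsequence of the planes
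$z^{-n}U_n$.
\end{corollary}
{\bf Proof.} The big cell is separable, and it is dense in $Gr^{(0)}(H)$. Choose a
sequence $W_{A^{(1)}},W_{A^{(2)}},\ldots$ in which each member of a countable dense
subset occurs infinitely often. Put $n_0=0$. Suppose that $U_{n_{j-1}}$ has been
constructed and that $z^{-n_{j-1}}U_{n_{j-1}}$ lies in the big cell. Apply
(\ref{An}) with this initial plane and with the target $W_{A^{(j)}}$. By
(\ref{Gto0}) we find $n_j>n_{j-1}$ and a subspace $U_{n_j}\subset U_{n_{j-1}}$ of
codimension $n_j-n_{j-1}$ such that $z^{-n_j}U_{n_j}=W_C$ with
$\|C-A^{(j)}\|_2<1/j$. Fill in the intermediate subspaces in any
way.\hfill$\square$

\medskip
By \cite[Section 9]{HL}, such a flag can be extended upwards and then defines a
solution of the $1$-Toda lattice hierarchy. So through every Segal--Wilson solution
of the KP hierarchy there passes a $1$-Toda solution whose lattice sites
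approximate all the others.

\end{document}
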